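# THE HEEGAARD GENUS OF SIMPLE 3-MANIFOLDS, WITHOUT ALMOST NORMAL SURFACES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Lackenby [15] showed that the Heegaard genus of a simple 3-manifold with non-empty boundary can be computed. Our purpose is to give a more direct proof of his theorem. Here, a compact orientable 3-manifold is called *simple* when it is irreducible and all its properly embedded discs, incompressible annuli and incompressible tori are boundary parallel.

**Theorem 1.1.** [15] *There is an algorithm that takes a compact connected orientable simple 3-manifold $M$ with non-empty boundary, together with a positive integer $n$, and finds all the Heegaard surfaces for $M$ of genus at most $n$, up to ambient isotopy. There is also an algorithm that computes the Heegaard genus of $M$.*

As in [15], the manifold is given by a triangulation, and the output is a finite list of Heegaard surfaces, each a subcomplex of a subdivision. An isotopy class may be listed more than once.

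The proof in [15] follows a programme of Rubinstein. A Heegaard splitting is untelescoped [23] into strongly irreducible pieces. These are made almost normal, by an extension of the theorem of Rubinstein [21] and Stocking [24]. They are then listed using fundamental surfaces in a partially flat angled ideal triangulation. Finally they are amalgamated, and one must show that amalgamation is well-defined and algorithmic. Ge's recent construction of geometric ideal triangulations [9] would remove the flat tetrahedra in the cusped case, but leaves the other steps in place. The work of Li [16] and of Colding, Gabai and Ketover [4] on closed manifolds also uses almost normal surfaces. Johannson's earlier treatment of Haken manifolds is developed over the course of a book [11].

We use no untelescoping, amalgamation, strong irreducibility, almost normal surfaces, fundamental surfaces or flat tetrahedra. Instead, we cut $M$ into ideal polyhedra and make two elementary arguments, which apply to all Heegaard surfaces alike. The first bounds the bridge number of the edges in terms of the genus (Theorem 3.1). The second slides a spine of one side of a bridge surface into the faces (Theorem 4.1). Every Heegaard surface is thereby specified by a bounded number of disjoint arcs in a fixed collection of polygons.

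Apart from standard piecewise-linear topology, we quote three things:

- the decomposition of $M$ into convex hyperbolic polyhedra, and an inequality satisfied by their dihedral angles;
- Waldhausen's theorem [26] that every Heegaard surface for $S^3$ is obtained from a 2-sphere by stabilising;
- the algorithmic recognition of compression bodies.

Each is also needed in [15], although there the inequality is needed only for tetrahedra.

Several of the techniques belong to others. The combinatorial area in Section 2 is due to Casson and Lackenby [14], and its use for polyhedra follows Futer and Guéritaud [7]. Lemma 3.2 is Gabai's thin position argument [8], which Thompson [25] applied to 1-skeleta. Bounds on thick levels have also been used to control bridge number in Dehn surgery, for example in [2]. Lemma 3.3 combines Kneser's counting argument with a homological one, and it is this that replaces untelescoping. Lemma 4.3 is the edge-sliding argument of Scharlemann and Thompson [22, Proposition 2.2]. The closest result to Proposition 4.2 that we know is due to Jones and Scharlemann [12, Theorem 2.1], who slide the tubes of a weakly incompressible surface in a handlebody into a system of meridian discs. We assume no weak incompressibility, and use a different induction. The sliding of spines is also central to [11]. All these lemmas are proved below.

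## 2. Angled polyhedral decompositions

Until Section 5, $M$ is as in Theorem 1.1 and is not a 3-ball.

Truncate every vertex of a convex polyhedron. We call the new polygons *caps*, and keep the words *face* and *edge* for what remains of the original faces and edges. A *polyhedral decomposition* of $M$ expresses it as finitely many truncated polyhedra with their faces glued in pairs, so that the caps tile $\partial M$ and the edges form a collection $E$ of disjoint properly embedded arcs. The boundary of a face runs alternately along $\partial M$ and along edges. The latter arcs are its *sides*.

A simple closed curve $\gamma$ in the boundary of a polyhedron is *normal* if it misses the caps, crosses the edges transversely and at least once, and contains no arc in a face with both endpoints on the same side. Its *length* $\ell(\gamma)$ is the number of crossings. It is *peripheral* if it encircles one cap, crossing each edge at that cap once and crossing no other edge.

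Suppose that each edge of each polyhedron is given an interior angle $\theta\in(0,\pi)$, and hence an exterior angle $\pi-\theta$. The *area* $a(\gamma)$ is the sum of the exterior angles at the crossings of $\gamma$, minus $2\pi$. The decomposition is *angled* if:

(i) the interior angles around each arc of $E$ add up to $2\pi$;

(ii) any normal curve $\gamma$ that visits each face of its polyhedron at most once has $a(\gamma)\geq 0$, with strict inequality if $\gamma$ is not peripheral.

These are finitely many linear conditions on the angles.

**Theorem 2.1.** *The manifold $M$ has an angled polyhedral decomposition whose angles are rational multiples of $\pi$. One can be constructed from any triangulation of $M$.*

*Proof.* By Thurston's theorem, the complement in $M$ of its boundary tori has a complete finite-volume hyperbolic structure with totally geodesic boundary (see [19] and [6, Section 2]). By Epstein and Penner [5] and Kojima [13], this hyperbolic manifold is obtained by isometrically gluing the faces of finitely many convex polyhedra. Their vertices are ideal or hyperideal, and the hyperideal ones are truncated. Truncating the ideal vertices too, we obtain a polyhedral decomposition of $M$ satisfying (i).

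In any convex polyhedron with ideal or hyperideal vertices, the exterior angles along an embedded cycle of the dual graph sum to at least $2\pi$, and equality is possible only when the cycle encircles a single vertex. This is due to Rivin [20] in the ideal case, and to Bao and Bonahon [3] in general. So (ii) holds. After dividing by $\pi$, the conditions have rational coefficients, and so they have a rational solution.

Any two triangulations of $M$ are related by stellar subdivisions and their inverses [18], [1]. So we search simultaneously through all gluings of polyhedra, all rational angle assignments and all sequences of stellar moves, until we find an angled decomposition with a triangulation related to the given one. $\square$

Fix such a decomposition, and a positive integer $q$ such that every angle is a multiple of $\pi/q$.

Any normal curve $\gamma$ determines a closed path without backtracking in the dual graph of its polyhedron, and this path contains an embedded cycle. Since exterior angles are positive, (ii) gives $a(\gamma)\geq0$. If $\gamma$ is not peripheral, then $a(\gamma)>0$, and so $a(\gamma)\geq\pi/q$. In that case $\ell(\gamma)\pi/q\leq a(\gamma)+2\pi\leq(1+2q)a(\gamma)$, and hence
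$$\ell(\gamma)\leq q^2a(\gamma).\tag{1}$$

A closed surface $\Sigma$ in $M$ is *normal* if it meets each polyhedron in discs bounded by normal curves. These discs form a cell structure on $\Sigma$. It has twice as many corners as 1-cells, and the interior angles at each 0-cell sum to $2\pi$. Summing over the normal curves therefore gives
$$\sum_\gamma a(\gamma)=-2\pi\chi(\Sigma).\tag{2}$$
In particular, no normal surface is a 2-sphere.

The surfaces that we will meet satisfy a much weaker condition. A closed surface in the interior of $M$ is *face-normal* if it is transverse to the edges and faces, and none of its arcs of intersection with a face has both endpoints on the same side. It may meet faces in closed curves, and it may be arbitrarily complicated inside the polyhedra. The *weight* of a surface is its number of intersections with $E$.

**Proposition 2.2.** *There is a computable integer $c_1$, depending only on the angled decomposition, such that any connected orientable face-normal surface $S$ of genus $g$ has weight at most $c_1g$.*

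*Proof.* The surface $S$ meets the boundary of each polyhedron in normal curves and in curves lying within faces. Discard the latter, and span the former by disjoint discs. This gives a normal surface $\Sigma$ with the same weight as $S$. It is a subsurface of $S$ with discs attached to its boundary curves. So it is orientable, and the genera of its components sum to at most $g$. As no component is a sphere, there are at most $g$ components. By (1) and (2), the non-peripheral curves have total length $L\leq4\pi q^2g$.

Let $x_v$ be the number of peripheral curves around the cap $v$. Suppose that caps $v$ and $v'$ are adjacent along an arc in the boundary of a face. Consider the arcs of $\Sigma$ in this face that are parallel to that boundary arc. Counting them from the polyhedron on either side gives $|x_v-x_{v'}|\leq L$.

Any normal curve between $v$ and a peripheral curve around $v$ is also peripheral. So, if $x_v\geq k$ for every cap $v$ in some component of $\partial M$, then the $k$ discs nearest to each of these caps fit together to form $k$ components of $\Sigma$. Hence each component of $\partial M$ contains a cap with $x_v\leq g$. If there are $\tau$ caps in all, it follows that $x_v\leq g+\tau L$ for every $v$. This bounds the total length of all the normal curves, and hence the weight, by a computable multiple of $g$. $\square$

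## 3. Bridge surfaces

Let $F$ be a Heegaard surface of genus $g$, dividing $M$ into compression bodies $V$ and $W$. It is a level of a *height function* $h\colon M\to[0,1]$. Here $h^{-1}(0)$ is the union of $\partial_-V$ and a graph, $h^{-1}(1)$ is the union of $\partial_-W$ and a graph, and the rest of $M$ is a product $F\times(0,1)$ on which $h$ is the projection. Write $F_t=h^{-1}(t)$.

We always arrange that $E$ misses the two graphs, and that $h|_E$ has finitely many critical points, which are non-degenerate and at distinct heights in $(0,1)$. We call them *minima* and *maxima*. A level lying above all the minima and below all the maxima is a *bridge surface*. Note that a bridge surface meets every arc of $E$.

Let $c_2$ be the sum, over all faces, of the square of the number of sides. Set
$$w(g)=c_1g(c_2+2g)+4|E|.$$

**Theorem 3.1.** *Any Heegaard surface for $M$ of genus $g$ is ambient isotopic to a bridge surface of weight at most $w(g)$.*

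The critical heights cut $(0,1)$ into open intervals, called *gaps*. The *weight* of a gap is the weight of any of its levels. A gap is *thick* if it has a minimum at its lower end and a maximum at its upper end. The *width* is the sum of $2^{\text{weight}}$ over all gaps. Change $h$ by an ambient isotopy so that the width is least. Equivalently, no isotopy of $E$ reduces it.

**Lemma 3.2.** *Every thick gap contains a face-normal level.*

*Proof.* By twisting around $E$, arrange that some face rises from the minimum at the bottom of the gap, and that some face descends from the maximum at the top. By general position, within the gap the levels are transverse to the faces, apart from finitely many centres and saddles at distinct heights.

Let $F_t$ be a transverse level in the gap. Suppose that an arc $\alpha$ of $F_t$ in a face joins two consecutive points of $F_t$ on one side. Then $\alpha$ and the segment $\beta$ between these points bound a disc in the face. We call this disc *upper* or *lower*, according to whether $\beta$ lies above or below $F_t$. Its interior may meet $F_t$ in closed curves, but it misses $E$. So we may isotope $E$ across it, replacing $\beta$ by $\alpha$.

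We claim that $F_t$ cannot have both an upper and a lower disc. Two such discs are disjoint, except that their segments may share one endpoint. Isotope $E$ across both. If they are disjoint, perturb the two resulting horizontal arcs so that the first has a single maximum just below $F_t$, and the second a single minimum just above it. If they share an endpoint, tilt the single resulting horizontal arc to make it monotone.

In either case, no level gains weight, and no critical point is created outside the gap. If the gap had weight $k$, it is now covered by at most three gaps, each of weight at most $k-2$. Every other new gap contains an old one of at least the same weight. Since $3\cdot2^{k-2}<2^k$, the width has decreased. This proves the claim.

Now suppose that no level in the gap is face-normal. By considering an outermost arc, we see that each transverse level has an upper or a lower disc. Levels near the bottom have lower discs, and levels near the top have upper discs. So there is a tangency, at height $s$ say, with a lower disc just below it and an upper disc just above it.

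The existence of these discs depends only on how the arcs in each face pair up their endpoints. By the claim, this pairing changes at height $s$. So the tangency is a saddle at which two arcs meet and exchange endpoints. The lower disc uses one of the two old pairs, and the upper disc uses one of the two new pairs. These pairs share one point, so we may write them as $\{x_1,x_2\}$ and $\{x_2,x_3\}$.

The points $x_1,x_2,x_3$ are consecutive on one side. At height $s$, there is a horizontal arc in the face that runs from $x_1$ through the saddle to $x_3$. Isotope the segment of $E$ between $x_1$ and $x_3$ onto this arc, and tilt it to make it monotone. This reduces the width as before, which is a contradiction. $\square$

**Lemma 3.3.** *There are at most $c_2+2g$ thick gaps.*

*Proof.* Choose a face-normal level in each thick gap. Denote these levels by $S_1,\dots,S_m$, their heights by $t_1<\dots<t_m$, and their union by $S$. Then $S$ cuts $E$ into *segments*. A segment has *type $i$* if it lies below $S_i$ and has both endpoints on $S_i$. There is a segment of each type $i$, namely the one containing the minimum at the bottom of the $i$th thick gap.

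Cut the faces along their arcs of intersection with $S$, ignoring closed curves, and call the pieces *regions*. A region is a *rectangle* if its boundary consists of two segments and two arcs of $S$. Arcs that join the same two sides of a face are parallel, with only rectangles between them. So a face with $k$ sides contains at most $\binom k2+1\leq k^2$ other regions. Thus at most $c_2$ regions are not rectangles.

An open collar on the boundary of a region lies in a single component of $M-S$. So no region is adjacent to segments of two different types. Hence, for all but at most $c_2$ values of $i$, every region adjacent to a segment of type $i$ is a rectangle. Call these values *good*. We must show that there are at most $2g$ of them.

Let $i$ be good. If one segment of a rectangle has type $i$, then both its arcs lie in $S_i$, and so the opposite segment also has type $i$. These rectangles therefore fit together to form annuli in the boundaries of the polyhedra. Fill in the annuli with disjoint copies of $D^2\times I$. The result is an $I$-bundle over a closed normal surface $\Sigma_i$, possibly one-sided.

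No component of $\Sigma_i$ is a sphere, by (2). So its 1-skeleton contains simple closed curves $y_i$ and $z_i$, possibly equal, whose mod 2 intersection number is $1$. Let $A_i$ be the union of the rectangles over $y_i$. This is an annulus or Möbius band with boundary in $S_i$. Lift $z_i$ to a loop $\tilde z_i$ in the rectangles over it that misses $S$. This is possible, because $S$ meets the interior of a rectangle only in closed curves. Then $\tilde z_i$ lies in $U_i=h^{-1}[0,t_i)$.

Since $\partial A_i$ misses $U_i$, intersection with $A_i$ defines a homomorphism $H_1(U_i;\mathbb Z/2)\to\mathbb Z/2$. It is non-zero on $\tilde z_i$. It vanishes on $\tilde z_j$ for each good $j<i$, since this loop is disjoint from $A_i$. So the class of $\tilde z_i$ is not in the span of the earlier ones.

The inclusions $U_i\subset U_m$ are homotopy equivalences. The loops $\tilde z_i$ are therefore independent in $H_1(U_m;\mathbb Z/2)\cong H_1(V;\mathbb Z/2)$, which has dimension at most $2g$. $\square$

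*Proof of Theorem 3.1.* List the critical points in order of height. Each maximal run of minima is followed by a thick gap or by the top gap. Passing a minimum increases the weight by $2$, so the length of the run is at most half the weight of that gap. A thick gap has weight at most $c_1g$, by Lemma 3.2 and Proposition 2.2. The top gap has weight at most $2|E|$. So, by Lemma 3.3, the number $b$ of minima satisfies
$$2b\leq c_1g(c_2+2g)+2|E|.$$

Drag the minima down below $F_{1/2}$, and the maxima up above it, along disjoint monotone arcs. This creates no new critical points. Then $F_{1/2}$ is a bridge surface of weight at most $2b+2|E|\leq w(g)$. Applying the inverse ambient isotopy returns $E$ to its original position. $\square$

## 4. Sliding spines into the faces

The goal of this section is the following description of bridge surfaces. Its proof makes no use of the angles.

**Theorem 4.1.** *Let $F$ be a bridge surface of genus $g$ and weight $w$. Let $V$ be the compression body below it, and let $Z=V\cap(\partial M\cup E)$. Then $F$ is ambient isotopic to the frontier of a regular neighbourhood of $Z\cup G$, where $G$ consists of at most $w+g$ disjoint arcs, each properly embedded in a face and with endpoints in $Z\cap E$.*

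We will argue by induction, in the following setting. Let $N$ be a compact orientable 3-manifold, possibly disconnected, whose boundary is divided by simple closed curves into surfaces $R$ and $Q$. Let $D$ be a collection of disjoint properly embedded discs, each crossing $\partial Q$, that cuts $N$ into balls and cuts $Q$ into discs. We call $(N,R,D)$ a *triple*, and call the components of $D\cap Q$ *marked arcs*. Note that $N$ is a union of handlebodies, and so is irreducible.

A *graph* $\Gamma$ in $N$ is finite, and meets $\partial N$ only at valence-one vertices in the interior of $R$, called its *ends*. Let $e$ be an arc in an edge of $\Gamma$. A *slide* is an isotopy of $e$ in the exterior of the rest of $\Gamma$, during which the endpoints of $e$ stay on the boundary of this exterior and avoid $Q$. Two graphs are *equivalent* if they differ by slides, by isotopies of $N$ fixed on $Q$, and by growing or retracting edges with a free endpoint. Equivalent graphs have exteriors that are isotopic relative to $Q$.

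We allow one further move. If the boundary of a ball in the interior of $N$ meets $\Gamma$ transversely in at most one point, we may delete the part of $\Gamma$ inside the ball. We call this *pruning*.

Let $X$ be the exterior of $\Gamma$. A *cutting system* for $\Gamma$ is a collection $\Delta$ of disjoint properly embedded discs in $X$ such that:

(i) each disc meets $Q$ in at most one arc, and misses the marked arcs;

(ii) $\Delta$ cuts $X$ into balls, each containing at most one marked arc.

Having a cutting system is preserved by equivalence. It depends on $D$ only through the marked arcs.

**Proposition 4.2.** *Let $(N,R,D)$ be a triple, and let $\Gamma$ be a graph with a cutting system. Then $\Gamma$ can be converted, by equivalences and prunings, into a collection of disjoint arcs in $D$ with ends in $R$.*

We will twice use the following observation. Suppose that some disjoint discs cut a manifold into balls. Replace one of them by the two discs obtained by boundary-compressing it along a disc $\varepsilon$ that otherwise misses the collection. Then the new discs also cut the manifold into balls. Indeed, one ball is cut in two along $\varepsilon$, and then a thickened copy of $\varepsilon$ is attached to one of the pieces along a disc.

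**Lemma 4.3.** *Let $\Gamma$ have a cutting system. Let $D^+$ consist of $D$ and some further disjoint properly embedded discs with boundary in $R$. Then, after an equivalence, $\Gamma$ misses $D^+$ and has a cutting system $\Delta$ such that each component of $\Delta\cap D^+$ is an arc joining distinct components of $\partial D^+\cap R$. In particular, $\Delta$ misses $D^+-D$.*

*Proof.* Among equivalent graphs and their cutting systems, in general position, minimise the pair $(|\Gamma\cap D^+|,|\Delta\cap D^+|)$ lexicographically. The surface $D^+\cap X$ has one *hole* for each point of $\Gamma\cap D^+$. By (i), the arcs of $\Delta\cap D^+$ end on holes or on $R$.

Call a component of $\Delta\cap D^+$ *trivial* if it cuts off a disc from $D^+\cap X$ that misses $Q$. Suppose that there is one, and take an innermost such disc $\varepsilon$. If it is cut off by a closed curve, use $\varepsilon$ to replace the subdisc of $\Delta$ bounded by that curve. This is an isotopy of $\Delta$, since $X$ is irreducible. If it is cut off by an arc, boundary-compress $\Delta$ along $\varepsilon$. By the observation, this gives another cutting system. In both cases $|\Delta\cap D^+|$ decreases. So there are no trivial components, and it remains only to show that there are no holes.

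Suppose that there are holes. Then some hole is not joined to itself by any arc of $\Delta\cap D^+$. For otherwise, an innermost arc joining a hole to itself would enclose no other hole, and so would be trivial. Let $\mu$ be the boundary of such a hole, and let $v$ be the corresponding point of $\Gamma\cap D^+$.

If $\mu$ misses $\Delta$, then it bounds a disc in $X$, by (ii). This gives a sphere meeting $\Gamma$ only at $v$. The sphere bounds a ball in $N$. Shrink this ball, together with its contents, along the edge through $v$ until it is small and lies just to one side of $D^+$. This isotopy reduces $|\Gamma\cap D^+|$, which is a contradiction.

So some arcs of $\Delta\cap D^+$ have one endpoint on $\mu$. By (i), each of them cuts off a subdisc of $\Delta$ that misses $Q$. Choose such an arc $\alpha$ and subdisc $\delta$, with $\delta$ minimal. Then the arc $\beta=\delta\cap\partial X$ meets $\mu$ only at one endpoint, since any other point of $\beta\cap\mu$ would give a smaller subdisc.

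Let $e$ be a short arc of $\Gamma$ that leaves $v$ on the same side of $D^+$ as $\beta$ does. Then $\beta$ runs along $e$ exactly once. So $\delta$ is a parallelism between $e$ and $\alpha$ in the exterior of the rest of $\Gamma$. Slide $e$ across it onto $\alpha$. Now push $\alpha$, with its endpoints, slightly off $D^+$, to the side opposite to that on which $e$ lay. This removes the intersection point $v$ and creates no other, which is again a contradiction. $\square$

*Proof of Proposition 4.2.* We induct on the number of marked arcs minus the number of discs in $D$. This is non-negative, since each disc contains a marked arc.

Cutting $R$ along $D$ gives planar surfaces in the boundaries of the balls of $N$ cut along $D$. We call these surfaces *feet*. We first arrange that every foot is a disc or a sphere. For each boundary curve of each foot, take a parallel curve in that foot. Span these curves by disjoint discs in the balls, and add these discs to $D$ to form $D^+$. Apply Lemma 4.3. Then cut $N$ along $D^+-D$, and add the two copies of each of these discs to $R$.

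This gives a triple with the same $D$ and $Q$, in which every foot is a disc or a sphere. Both $\Gamma$ and $\Delta$ survive the cutting, and $\Delta$ is still a cutting system. It suffices to treat this new triple. For, during any sequence of moves, the moving endpoints can be kept off the discs that were added to $R$, and the moves are then valid in the original triple.

**Case 1.** *$\Delta$ is disjoint from $D$.*

By (ii), each disc of $D$ contains just one marked arc. Let $B$ be a ball of $N$ cut along $D$. The complement of the feet in $\partial B$ consists of the discs of $Q$ in $\partial B$, with copies of discs of $D$ attached to them, each along a single arc. So this complement is a disjoint union of discs, and $B$ has only one foot. Slide the ends of $\Gamma$ on this foot onto a single edge, so that at most one end remains. Prune along a sphere parallel to $\partial B$, and retract what is left. Doing this for each $B$ gives the empty graph.

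Suppose now that $\Delta$ meets $D$. By (i), there is an arc $\alpha$ of $\Delta\cap D$ that cuts off a subdisc $\delta$ of $\Delta$ missing $Q$ and meeting $D$ only in $\alpha$. Then $\delta$ lies in one ball $B$ of $N$ cut along $D$. Viewed in $\partial B$, the arc $\alpha$ ends on feet $f_1$ and $f_2$, which are discs. By Lemma 4.3, there are marked arcs on both sides of $\alpha$ in the disc of $D$ containing it.

**Case 2.** *$f_1=f_2$.*

Join the endpoints of $\alpha$ by an arc in $f_1$. The resulting curve bounds a disc $\varepsilon$ in $B$, which may meet $\Gamma$. Boundary-compress $D$ along $\varepsilon$ to obtain $D'$. By the observation, $(N,R,D')$ is a triple. It has the same marked arcs and one more disc.

By induction, $\Gamma$ can be converted into disjoint arcs in $D'$. Each of the two copies of $\varepsilon$ in $D'$ is a disc meeting $\partial D'$ in an arc of $R$. So we may isotope the arcs off these copies, keeping their ends in $R$. They then lie in $D$.

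**Case 3.** *$f_1\neq f_2$.*

The arc $\beta=\delta\cap\partial X$ runs from $\partial f_1$ to $\partial f_2$, and its interior misses the boundaries of the feet. So it must leave $f_1$ along $\Gamma$. Slide the ends of $\Gamma$ on $f_1$ onto a single edge, carrying $\delta$ along, so that exactly one end remains. Let $e$ be a short arc of $\Gamma$ at this end.

Since $f_1$ is a disc, $\partial f_1$ is parallel in $\partial X$ to a meridian of $e$. But $\beta$ meets $\partial f_1$ only at its starting point. So, after an isotopy, $\beta$ runs along $e$ exactly once. Slide $e$ across $\delta$ onto $\alpha$. The graph is now the disjoint union of $\alpha$ and a graph $\Gamma'$.

Let $N'$ be the exterior of $\alpha$, let $R'$ be the closure of $\partial N'-Q$, and let $D'=D\cap N'$. Then $(N',R',D')$ is a triple with the same marked arcs and one more disc. The exterior of $\Gamma'$ in $N'$ is that of $\alpha\cup\Gamma'$ in $N$, so $\Gamma'$ has a cutting system.

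By induction, $\Gamma'$ can be converted into disjoint arcs in $D'$. These moves give moves of $\alpha\cup\Gamma'$ in $N$, where an end on the tube around $\alpha$ is regarded as attached to $\alpha$. Finally, slide any ends that are attached to $\alpha$ along it, within $D$, until they reach $R$. The result is a collection of disjoint arcs in $D$. $\square$

*Proof of Theorem 4.1.* Let $W$ be the compression body above $F$. Let $N$ be the exterior of $\partial M\cup E$ in $M$, let $R=\partial N\cap V$ and $Q=\partial N\cap W$, and let $D$ be the intersection of $N$ with the faces. Since $F$ meets every edge, each disc of $D$ crosses $\partial Q$. Moreover, each piece of $Q$ cut along $D$ is either a strip along part of an edge, or a copy of a cap with such strips attached at one end. So these pieces are discs, and $(N,R,D)$ is a triple.

Let $\Gamma$ be the part in $N$ of the graph in $h^{-1}(0)$, together with a descending arc from each minimum to $h^{-1}(0)$. Since there are no maxima below $F$, the manifold $V\cap N$ is a regular neighbourhood of $R\cup\Gamma$. So the exterior of $\Gamma$ may be identified with $W\cap N$.

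In the same way, $W\cap N$ is a regular neighbourhood of the union of $Q$ and a graph. It is thus obtained from a collar $Q\times I$ by adding 0-handles and 1-handles. Take the co-cores of the 1-handles, together with the discs $\sigma\times I$, where $\sigma$ runs over two parallel copies of each marked arc, one on either side. We may keep the attaching discs of the handles away from the latter discs. This is a cutting system for $\Gamma$. Hence Proposition 4.2 converts $\Gamma$ into disjoint arcs $G$ in $D$.

At each stage, extend the ends of the graph to $Z$, and consider the frontier of a regular neighbourhood of its union with $Z$. Initially this surface is $F$, and an equivalence changes it by an isotopy. A pruning sphere that misses the graph encloses none of it, because the surface is connected. A pruning sphere that meets the graph once meets each compression body in a disc. It therefore expresses the old Heegaard splitting as the connected sum of a Heegaard splitting of $M$, given by the pruned graph, and one of $S^3$.

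By Waldhausen's theorem, $F$ is obtained from the final surface by stabilising some number of times. Each stabilisation may be achieved by adding to $G$ a small arc in a face, with both endpoints close together on $Z$. Slide the endpoints of $G$ along the boundaries of the faces, within $Z$, to distinct points of $E$. Then $F$ has the required form.

It remains to count the arcs. If there are $b$ minima, then $b\leq w$ and $\chi(Z)=\chi(\partial_-V)+b$. Also,
$$\chi(Z)-|G|=\chi(V)=1-g+\tfrac12\chi(\partial_-V).$$
As $\partial M$ contains no spheres, $|G|=b+g-1+\tfrac12\chi(\partial_-V)\leq w+g$. $\square$

## 5. The algorithms

We now prove Theorem 1.1. If $\partial M$ contains a 2-sphere, then $M$ is a 3-ball. By Waldhausen's theorem, its Heegaard surfaces are a boundary-parallel sphere and its stabilisations, and we output those of genus at most $n$. Otherwise, we proceed as follows.

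**Step 1.** Construct an angled polyhedral decomposition.

This is done using Theorem 2.1, which also identifies the decomposition with the given triangulation after subdivision. Compute $c_1$, $c_2$ and $w(n)$.

**Step 2.** List the candidate surfaces.

Choose at most $w(n)$ points in the interior of $E$. These divide $\partial M\cup E$ into pieces. Choose a union $Z$ of these pieces. Then choose a collection $G$ of at most $w(n)+n$ disjoint arcs properly embedded in the faces, with endpoints in $Z\cap E$.

Up to an ambient isotopy preserving the decomposition, $Z\cup G$ is determined by finite data: the order of all the points along the edges, the choice of pieces, and the pairing of the endpoints within each face. So we may list all the possibilities. For each one, construct the frontier of a regular neighbourhood of $Z\cup G$, as a subcomplex of a subdivision.

By Theorems 3.1 and 4.1, every Heegaard surface of genus at most $n$ is ambient isotopic to one of these surfaces.

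**Step 3.** Select the Heegaard surfaces.

Discard any candidate that is empty, is disconnected or has genus more than $n$. One can decide whether a compact orientable 3-manifold is a compression body with a given positive boundary, by the algorithms in [10] and [17]. Apply this test to the two sides of each remaining candidate, and keep the candidate if both sides pass. The surfaces that remain form the required list.

To compute the Heegaard genus of $M$, run this algorithm for $n=1,2,\dots$ until the list is non-empty, and take the least genus that occurs in it. $\square$

## References

1. J. W. Alexander, *The combinatorial theory of complexes.* Ann. of Math. 31 (1930) 292–320.
2. K. Baker, C. Gordon, J. Luecke, *Bridge number, Heegaard genus and non-integral Dehn surgery.* arXiv:1202.0263.
3. X. Bao, F. Bonahon, *Hyperideal polyhedra in hyperbolic 3-space.* Bull. Soc. Math. France 130 (2002) 457–491.
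4. T. Colding, D. Gabai, D. Ketover, *On the classification of Heegaard splittings.* Duke Math. J. 167 (2018) 2833–2856.
5. D. Epstein, R. Penner, *Euclidean decompositions of noncompact hyperbolic manifolds.* J. Differential Geom. 27 (1988) 67–80.
6. R. Frigerio, C. Petronio, *Construction and recognition of hyperbolic 3-manifolds with geodesic boundary.* Trans. Amer. Math. Soc. 356 (2004) 3243–3282.
7. D. Futer, F. Guéritaud, *Angled decompositions of arborescent link complements.* Proc. London Math. Soc. 98 (2009) 325–364.
8. D. Gabai, *Foliations and the topology of 3-manifolds III.* J. Differential Geom. 26 (1987) 479–536.
9. H. Ge, *Geometric ideal triangulations of hyperbolic 3-manifolds.* Preprint, arXiv:2609.27635.
10. W. Jaco, J. Tollefson, *Algorithms for the complete decomposition of a closed 3-manifold.* Illinois J. Math. 39 (1995) 358–406.
11. K. Johannson, *Topology and combinatorics of 3-manifolds.* Lecture Notes in Mathematics 1599, Springer (1995).
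12. M. Jones, M. Scharlemann, *How a strongly irreducible Heegaard splitting intersects a handlebody.* Topology Appl. 110 (2001) 289–301.
13. S. Kojima, *Polyhedral decomposition of hyperbolic 3-manifolds with totally geodesic boundary.* Adv. Stud. Pure Math. 20 (1992) 93–112.
14. M. Lackenby, *Word hyperbolic Dehn surgery.* Invent. Math. 140 (2000) 243–282.
15. M. Lackenby, *An algorithm to determine the Heegaard genus of simple 3-manifolds.* Algebr. Geom. Topol. 8 (2008) 911–934.
16. T. Li, *An algorithm to determine the Heegaard genus of a 3-manifold.* Geom. Topol. 15 (2011) 1029–1106.
17. S. Matveev, *Algorithmic topology and classification of 3-manifolds.* Springer (2003).
18. E. Moise, *Affine structures in 3-manifolds V.* Ann. of Math. 56 (1952) 96–114.
19. J. Morgan, *On Thurston's uniformization theorem for three-dimensional manifolds.* The Smith conjecture, Pure Appl. Math. 112 (1984) 37–125.
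20. I. Rivin, *A characterization of ideal polyhedra in hyperbolic 3-space.* Ann. of Math. 143 (1996) 51–70.
21. J. H. Rubinstein, *Polyhedral minimal surfaces, Heegaard splittings and decision problems for 3-dimensional manifolds.* AMS/IP Stud. Adv. Math. 2.1 (1997) 1–20.
22. M. Scharlemann, A. Thompson, *Thin position and Heegaard splittings of the 3-sphere.* J. Differential Geom. 39 (1994) 343–357.
23. M. Scharlemann, A. Thompson, *Thin position for 3-manifolds.* Contemp. Math. 164 (1994) 231–238.
24. M. Stocking, *Almost normal surfaces in 3-manifolds.* Trans. Amer. Math. Soc. 352 (2000) 171–207.
25. A. Thompson, *Thin position and the recognition problem for $S^3$.* Math. Res. Lett. 1 (1994) 613–630.
26. F. Waldhausen, *Heegaard-Zerlegungen der 3-Sphäre.* Topology 7 (1968) 195–203.
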